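\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Algebraic approximation in symplectic geometry]{Isotropic sprays and algebraic approximation \\ in symplectic geometry}
\author{Claude}
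\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Gromov--Tischler embedding theorem has an algebraic solution.
A compact connected Nash manifold with a Nash symplectic form admits a Nash symplectic embedding into a complex projective space if and only if the form is integral and has a Nash primitive near one point.
This follows from an approximation theorem for maps inducing a prescribed $2$-form.
As a second application, every closed Lagrangian submanifold of $\C^{N}$ or $\CP^{N}$ is Hamiltonian isotopic to a nearby Nash Lagrangian submanifold.
The appendix treats regular maps and the Narasimhan--Ramanan theorem.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Nash \cite{Nash}, closed submanifolds of Euclidean spaces can be approximated by sheets of real algebraic varieties.
We study the corresponding problem for maps which are required to induce a given closed $2$-form.

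Throughout, $(W,\omega)$ is either $\C^{N}$ with $\omega(a,b)=\im\langle a,b\rangle$, or $\CP^{N}$ with the Fubini--Study form for which a line has area one.
Hermitian products are antilinear in the first variable, and $\CP^{N}$ is regarded as the real algebraic set of Hermitian projections of rank one.
Approximation always refers to the $C^{\infty}$ topology.

\begin{definition}
\label{definition:basic}
A \emph{Nash manifold} is a smooth semialgebraic submanifold of some $\R^{l}$.
A map or a differential form is \emph{Nash} if it is smooth and has a semialgebraic graph.
Let $M$ be a connected Nash manifold.
\begin{enumerate}[leftmargin=*]
\item A closed Nash $2$-form on $M$ is \emph{of the second kind} if it has a Nash primitive on some nonempty open semialgebraic subset.
\item An \emph{isotropic dual} of a smooth map $f:M\to W$ is a smooth vector bundle map $A:\T^{*}M\to f^{*}\T W$ such that
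\begin{align*}
\omega(A\eta,A\eta')=0,\qquad\omega(A\eta,\der f(\xi))=\eta(\xi)
\end{align*}
for all $x\in M$, $\eta,\eta'\in\T^{*}_{x}M$ and $\xi\in\T_{x}M$.
\end{enumerate}
\end{definition}

Nash functions are analytic and algebraic, and their integrals are usually transcendental.
Condition (1) is therefore a real restriction; its name comes from the classical integrals of the second kind \cite{HA}.
Our main result says that it is the only obstruction to algebraic approximation of a map with an isotropic dual.

\begin{theorem}
\label{theorem:main}
Let $M$ be a compact connected Nash manifold, $\sigma$ be a closed Nash $2$-form on $M$ and $f:M\to W$ be a smooth map with $f^{*}\omega=\sigma$ which admits an isotropic dual.
Then $f$ can be approximated by Nash maps $g:M\to W$ with $g^{*}\omega=\sigma$ if and only if $\sigma$ is of the second kind.
\end{theorem}

Section \ref{section:primitive} turns a local Nash primitive into a global one, and Section \ref{section:proof} completes the proof.

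Our first application is to symplectic embeddings.
Gromov and Tischler proved that a closed symplectic manifold $(M,\sigma)$ of dimension $2n$ embeds symplectically into some $\CP^{N}$ if $\sigma$ is \emph{integral}, that is, has integer periods; one can take $N=2n+1$ (see \cite{Tischler} and \cite[\S3.4.2]{Gromov1986}).
If such an embedding is approximated by a Nash map, the induced form changes.
Moser's argument restores it, but does so by integrating a vector field.
This is harmless in the real analytic category (cf. \cite{KL}) and destroys algebraicity.
The following corollary, proved in Section \ref{section:embedding}, decides when an algebraic symplectic form is induced by an algebraic embedding.
We know of no earlier treatment of this question.

\begin{corollary}
\label{corollary:embedding}
For a Nash symplectic form $\sigma$ on a compact connected Nash manifold $M$ of dimension $2n>0$, the following are equivalent.
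\begin{enumerate}[leftmargin=*]
\item There is a Nash map $g:M\to\CP^{N}$ with $g^{*}\omega=\sigma$ for some $N$.
\item There is a Nash embedding $g:M\to\CP^{3n}$ with $g^{*}\omega=\sigma$.
\item The form $\sigma$ is integral and of the second kind.
\end{enumerate}
Under these conditions, every smooth symplectic embedding $(M,\sigma)\to\CP^{N}$ with $N\geq3n$ can be approximated by Nash symplectic embeddings.
\end{corollary}

Integrality alone is not enough, as flat tori show (Example \ref{example:torus}).

The second application is to Lagrangian submanifolds.
Real analytic approximation of isotropic submanifolds is a standard tool \cite{CE}.
Algebraic approximation is known for symplectic maps of a ball by work of Turaev \cite{Turaev}, and for holomorphic Legendrian curves in $\CP^{3}$ by work of Alarc\'{o}n, Forstneri\v{c} and L\'{a}russon \cite{AFL}.
It is also immediate for a Lagrangian submanifold defined by a global generating family, but such a family exists only under topological restrictions.
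In Section \ref{section:lagrangian} we prove the following result, which has no such restriction, together with its Legendrian counterpart.

\begin{corollary}
\label{corollary:lagrangian}
Every smooth isotropic immersion of a compact Nash manifold into $W$ can be approximated by Nash isotropic immersions.
Every closed Lagrangian submanifold of $W$ is mapped onto a Nash submanifold by Hamiltonian diffeomorphisms arbitrarily close to the identity.
\end{corollary}

Here $W$ cannot be replaced by an arbitrary Nash symplectic manifold (Example \ref{example:irrational}).

The appendix contains the algebraic version of the Narasimhan--Ramanan theorem on universal connections (Theorem \ref{theorem:connection}).
It yields a criterion for symplectic embeddings by regular maps (Corollary \ref{corollary:regular}).

\section{Global Nash primitives}
\label{section:primitive}

We use three known results.
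\begin{enumerate}[(a), leftmargin=*]
\item Smooth maps from a compact Nash manifold to a Nash manifold can be approximated by Nash maps.
This follows from the Weierstrass theorem and the existence of Nash tubular neighborhoods \cite[\S8.9]{BCR}.
\item Given finitely many Nash functions on a connected Nash manifold $M$, there is a Nash diffeomorphism from $M$ onto an open subset of a nonsingular irreducible real algebraic set which turns them into polynomials (Artin and Mazur; see \cite[Theorem 8.4.4]{BCR}).
\item The complex of regular differential forms on a smooth complex affine variety $X$ computes $H^{*}(X,\C)$ (Grothendieck \cite{Grothendieck}).
\end{enumerate}

\begin{lemma}
\label{lemma:approximation}
Let $M$ be a compact Nash manifold.
\begin{enumerate}[leftmargin=*]
\item Every smooth section of a Nash map $\pi:Z\to M$ between Nash manifolds can be approximated by Nash sections.
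\item Every smooth closed $1$-form on $M$ can be approximated by closed Nash $1$-forms in its cohomology class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Approximate the section by a Nash map $s:M\to Z$.
Then $\pi\circ s$ is a Nash diffeomorphism close to the identity, and $s\circ(\pi\circ s)^{-1}$ is the required section.

(2) The space $H^{1}(M,\R)$ is spanned by classes of forms $u_{j}^{*}\der\theta$ with $u_{j}:M\to S^{1}$, and by (a) the maps $u_{j}$ can be taken Nash.
The angular form $\der\theta=x\,\der y-y\,\der x$ on $S^{1}$ is Nash.
Write the given form as $\sum c_{j}u_{j}^{*}\der\theta+\der v$ and approximate $v$ by a polynomial.
\end{proof}

\begin{lemma}
\label{lemma:trace}
Let $X$ be a smooth irreducible complex affine variety defined over $\R$ and $\tau$ be a regular $2$-form on $X$.
If $\tau$ has a Nash primitive on a nonempty open semialgebraic subset $U\subset X(\R)$, then it has a rational primitive on $X$.
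\end{lemma}

\begin{proof}
We may assume that $U$ is connected and that some real regular functions $x_{1},\dots,x_{m}$ are coordinates on $U$.
The complex-valued Nash functions on $U$ form an integral domain.
It contains $\C[X]$, since $U$ is Zariski dense, and it is algebraic over $\C[X]$.
Hence the coefficients of the primitive $\alpha=\sum a_{j}\der x_{j}$ generate a finite extension $F$ of $\C(X)$.
The derivations $\partial/\partial x_{j}$ extend uniquely to $F$ and commute with the trace.
Therefore
\begin{align*}
\frac{1}{[F:\C(X)]}\sum_{j}\operatorname{Tr}_{F/\C(X)}(a_{j})\,\der x_{j}
\end{align*}
is a rational primitive of $\tau$.
\end{proof}

The poles of this primitive may meet the real locus.
The next proposition removes them.
It rests on the classical relation between $2$-forms of the second kind and divisor classes \cite{HA}.

\begin{proposition}
\label{proposition:primitive}
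Let $M$ be a compact connected Nash manifold and $\gamma$ be a smooth $1$-form on $M$ such that $\tau=\der\gamma$ is a Nash form of the second kind.
Then $\gamma$ can be approximated by Nash $1$-forms $\alpha$ such that $\alpha-\gamma$ is exact.
\end{proposition}

\begin{proof}
It is enough to find one Nash primitive $\alpha_{0}$ of $\tau$ on $M$, for Lemma \ref{lemma:approximation} (2) then applies to $\gamma-\alpha_{0}$.

Write $\tau=\sum a_{jk}\der x_{j}\wedge\der x_{k}$ with Nash functions $a_{jk}$ and $x_{j}$.
By (b), we may assume that $M$ is a compact open subset of a nonsingular irreducible algebraic set $V\subset\R^{l}$ and that these functions are polynomials.
The singular locus of the complexification of $V$ is defined by real polynomials without common zeros on $V$.
Removing the zero set of the sum of their squares, we obtain a smooth irreducible complex affine variety $X$ with $X(\R)=V$.
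The form $\tau$ extends to a regular form on $X$.
The extension is closed because $M$ is Zariski dense and $\T X|_{M}=\T M\otimes\C$.

By Lemma \ref{lemma:trace}, the class $[\tau]\in H^{2}(X,\C)$ vanishes on the complement of a hypersurface $D\subset X$.
The kernel of $H^{2}(X,\C)\to H^{2}(X\setminus D,\C)$ is spanned by the classes of the irreducible components $D_{j}$ of $D$, so that $[\tau]=\sum c_{j}[D_{j}]$ with $c_{j}\in\C$.
Take a $\Z$-basis $b_{1},\dots,b_{r}$ of the additive group generated by the $c_{j}$.
Regrouping the sum gives
\begin{align*}
[\tau]=\sum_{i=1}^{r}b_{i}\,c_{1}(L_{i})
\end{align*}
for some algebraic line bundles $L_{i}$ on $X$.
The restriction of $[\tau]$ to $M$ is zero and the $b_{i}$ are linearly independent over $\Q$.
Thus each $c_{1}(L_{i})|_{M}$ is torsion, and there is an integer $q>0$ such that all the $L_{i}^{q}|_{M}$ are topologically trivial.

Since $X$ is affine, $L_{i}^{q}$ is generated by finitely many regular sections.
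Express a nowhere vanishing continuous section over $M$ as a combination of them with continuous coefficients, and approximate these coefficients uniformly on $M\subset\R^{l}$ by polynomials.
This gives a regular section $s_{i}$ of $L_{i}^{q}$ without zeros on $M$.
The complement $X'$ of the zero sets of $s_{1},\dots,s_{r}$ is an affine variety containing $M$, and $[\tau]$ vanishes on $X'$.
By (c), $\tau$ has a regular primitive on $X'$.
The real part of its restriction to $M$ is the required $\alpha_{0}$.
\end{proof}

\begin{remark}
\label{remark:regular}
A function on a real algebraic set is \emph{regular} if it is a quotient of polynomials whose denominator has no zero on that set.
Suppose that $M$ is a compact connected nonsingular real algebraic set and that $\tau$ is regular.
Then we can take $V=M$ in the proof and remove the poles of $\tau$ from $X$.
The resulting primitive $\alpha_{0}$ is regular.
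\end{remark}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:proof}

We shall approximate a whole spray over $f$ and remove the error by moving along its fibers.
Sprays were introduced by Gromov \cite{Gromov1989}, and the correction of an approximating spray by an implicit function theorem is a technique of Kusakabe \cite{Kusakabe} for holomorphic maps.
Our sprays have isotropic fibers, which makes the equation for the correction free of derivatives.
Behind this is Weinstein's identification of a Lagrangian foliation with the fibration of a cotangent bundle \cite{Weinstein}.

For a smooth homotopy $H_{t}:M\to W$ $(t\in[0,1])$, define a $1$-form on $M$ by
\begin{align*}
I(H)=\int_{0}^{1}\omega(\partial_{t}H_{t},\der H_{t}(\cdot))\,\der t.
\end{align*}
Cartan's formula gives
\begin{align}
\label{equation:homotopy}
\der I(H)=H_{1}^{*}\omega-H_{0}^{*}\omega.
\end{align}

Define a Nash map $e:\T W\to W$ as follows.
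If $W=\C^{N}$ and $v\in\T_{y}W$, put $e(v)=y+v$.
If $W=\CP^{N}$ and $v\in\T_{[z]}W=\Hom(\C z,z^{\perp})$, put $e(v)=[z+v(z)]$.
In the projective case, the pullback of $\omega$ to $\C^{N+1}\setminus\{0\}$ is $\der\vartheta/2\pi$, where $\vartheta=\im\langle y,\der y\rangle/|y|^{2}$.
In particular, $\omega(v,v')=\im\langle v(z),v'(z)\rangle/\pi$ for $|z|=1$.

Let $Z$ be the set of triples $(x,y,B)$, where $x\in M$, $y\in W$ and $B:\T_{x}^{*}M\to\T_{y}W$ is an injective linear map with isotropic image.
The map $B\mapsto B^{*}\omega$ is a submersion at every injective $B$, so $Z$ is a Nash manifold.
A section of $Z\to M$ is a pair $(h,B)$ consisting of a map $h:M\to W$ and a bundle map $B:\T^{*}M\to h^{*}\T W$.
We call $s=e\circ B:\T^{*}M\to W$ its \emph{isotropic spray}.

\begin{lemma}
\label{lemma:spray}
Let $(h,B)$ be a smooth section of $Z\to M$ with isotropic spray $s$.
There is a smooth fiber-preserving map $\mu:\T^{*}M\to\T^{*}M$ such that, for every smooth $1$-form $\varphi$, the homotopy $H_{t}=s\circ(t\varphi)$ satisfies $I(H)=\mu\circ\varphi$.
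Consequently,
\begin{align}
\label{equation:pullback}
(s\circ\varphi)^{*}\omega=h^{*}\omega+\der(\mu\circ\varphi).
\end{align}
The map $\mu$ has the following properties.
\begin{enumerate}[leftmargin=*]
\item It fixes the zero section, where its fiber derivative is $\eta\mapsto\omega(B\eta,\der h(\cdot))$.
\item It depends continuously on $(h,B)$.
\item It is Nash if $(h,B)$ is Nash.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a local Nash coframe $\eta_{1},\dots,\eta_{m}$ and write $\varphi=\sum p_{j}\eta_{j}$.

Let $W=\C^{N}$, and put $w_{j}=B\eta_{j}$ and $w=\sum p_{j}w_{j}$.
Then $H_{t}=h+tw$ and
\begin{align}
\label{equation:affine}
I(H)=\im\langle w,\der h\rangle+\frac{1}{2}\im\langle w,\der w\rangle.
\end{align}

Let $W=\CP^{N}$.
Projecting a fixed vector to the line $h(x)$ and normalizing it, we obtain a local unit lift $z$ of $h$, which is Nash if $h$ is.
Put $w_{j}=(B\eta_{j})(z)$ and $w=\sum p_{j}w_{j}$.
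The lift $y_{t}=z+tw$ of $H_{t}$ satisfies $\vartheta(\partial_{t}y_{t})=0$, and hence $2\pi I(H)=y_{1}^{*}\vartheta-y_{0}^{*}\vartheta$.
Differentiating $\langle z,w\rangle=0$ gives $\im\langle z,\der w\rangle=\im\langle w,\der z\rangle$.
It follows that
\begin{align}
\label{equation:projective}
I(H)=\frac{2\im\langle w,\der z\rangle+\im\langle w,\der w\rangle-|w|^{2}\im\langle z,\der z\rangle}{2\pi(1+|w|^{2})}.
\end{align}

In both cases $\im\langle w_{j},w_{k}\rangle=0$ by isotropy, so that
\begin{align*}
\im\langle w,\der w\rangle=\sum_{j,k}p_{j}p_{k}\im\langle w_{j},\der w_{k}\rangle.
\end{align*}
Thus no derivative of the $p_{j}$ occurs in \eqref{equation:affine} or \eqref{equation:projective}.
The value of $I(H)$ at $x$ depends only on $\varphi(x)$, and this defines $\mu$.
Properties (1)--(3) can be read off from the two formulas, and \eqref{equation:pullback} follows from \eqref{equation:homotopy}.
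\end{proof}

If $A$ is an isotropic dual of $f$, then $A$ is injective and $(f,A)$ is a section of $Z\to M$.
By Lemma \ref{lemma:approximation} (1), it is the limit of a sequence of Nash sections $(h_{\nu},B_{\nu})$.
Fix such a sequence, and denote by $s_{\nu}$ and $\mu_{\nu}$ the associated maps.

\begin{lemma}
\label{lemma:correction}
Let $\alpha_{\nu}$ be Nash $1$-forms on $M$ tending to zero.
Then for all large $\nu$ there are Nash $1$-forms $\varphi_{\nu}$ tending to zero such that $\mu_{\nu}\circ\varphi_{\nu}=\alpha_{\nu}$.
\end{lemma}

\begin{proof}
Give $\T^{*}M$ the norm induced by $M\subset\R^{l}$, and let $D_{r}$ be its closed disc bundle of radius $r$.
The map $\mu$ associated with $(f,A)$ has fiber derivative equal to the identity along the zero section, and $\mu_{\nu}\to\mu$.
Hence there is $r>0$ such that on $D_{r}$ the fiber derivatives of $\mu$ and of $\mu_{\nu}$, for large $\nu$, differ from the identity by at most $1/2$.

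If $\alpha\in\T^{*}_{x}M$ and $|\alpha|<r/2$, then $\eta\mapsto\alpha+\eta-\mu_{\nu}(\eta)$ is a contraction of the fiber of $D_{r}$ over $x$.
Its unique fixed point $\psi_{\nu}(\alpha)$ has norm at most $2|\alpha|<r$ and solves $\mu_{\nu}(\eta)=\alpha$.
By the inverse function theorem, $\psi_{\nu}$ is smooth and converges on $D_{r/4}$ to the corresponding inverse of $\mu$.
The graph of $\psi_{\nu}$ is semialgebraic by uniqueness.
We can therefore take $\varphi_{\nu}=\psi_{\nu}\circ\alpha_{\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The form $\omega$ has a Nash primitive on $\C^{N}$ and on each affine chart of $\CP^{N}$.
Its pullback by a Nash map thus has a Nash primitive near every point, which proves necessity.

Conversely, let $\sigma$ be of the second kind.
For large $\nu$, let $G^{\nu}$ be the homotopy from $h_{\nu}$ to $f$ along shortest geodesics, and put $\gamma_{\nu}=I(G^{\nu})$.
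Then $\gamma_{\nu}\to0$ and $\der\gamma_{\nu}=\sigma-h_{\nu}^{*}\omega$.
This Nash form is of the second kind by the previous paragraph.
Proposition \ref{proposition:primitive} gives Nash $1$-forms $\alpha_{\nu}\to0$ such that
\begin{align}
\label{equation:exact}
\alpha_{\nu}-\gamma_{\nu}\ \text{is exact.}
\end{align}
Take $\varphi_{\nu}$ as in Lemma \ref{lemma:correction}.
The Nash maps $g_{\nu}=s_{\nu}\circ\varphi_{\nu}$ converge to $f$, and \eqref{equation:pullback} gives
\begin{align*}
g_{\nu}^{*}\omega=h_{\nu}^{*}\omega+\der\alpha_{\nu}=h_{\nu}^{*}\omega+\der\gamma_{\nu}=\sigma.
\end{align*}
This proves sufficiency.
\end{proof}

\section{The Gromov--Tischler theorem for Nash manifolds}
\label{section:embedding}

For a symplectic immersion, an isotropic dual comes from a copy of the conjugate tangent bundle inside the normal bundle.

\begin{lemma}
\label{lemma:dual}
If $\dim M=2n$ and $N\geq3n$, then every symplectic immersion $f:(M,\sigma)\to\CP^{N}$ admits an isotropic dual.
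\end{lemma}

\begin{proof}
Let $E\subset f^{*}\T\CP^{N}$ be the symplectic orthogonal complement of $\der f(\T M)$.
Choose compatible complex structures on $(E,\omega)$ and $(\T M,-\sigma)$.
These Hermitian bundles have ranks $N-n$ and $n$, respectively.
The unitary embeddings $\T_{x}M\to E_{x}$ form a bundle over $M$ whose fiber is the Stiefel manifold $\mathrm{U}(N-n)/\mathrm{U}(N-2n)$.
This fiber is $2(N-2n)$-connected and $2(N-2n)\geq\dim M$, so the bundle has a smooth section $C$.
It satisfies $\omega(C\xi,C\xi')=-\sigma(\xi,\xi')$.
Define $\eta^{\sharp}$ by $\sigma(\eta^{\sharp},\cdot)=\eta$.
Then $A\eta=\der f(\eta^{\sharp})+C\eta^{\sharp}$ is an isotropic dual of $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:embedding}]
Clearly (2) implies (1), and (1) implies (3) because $\omega$ is integral and has local Nash primitives.
Assume (3).
By Lemma \ref{lemma:dual} and Theorem \ref{theorem:main}, a smooth symplectic embedding into $\CP^{N}$ with $N\geq3n$ is a limit of Nash maps inducing $\sigma$.
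These are eventually embeddings since $M$ is compact.
This proves the last assertion.
Applying it to a smooth symplectic embedding $M\to\CP^{2n+1}\subset\CP^{3n}$, which exists by \cite[\S3.4.2]{Gromov1986}, gives (2).
\end{proof}

\begin{example}
\label{example:torus}
No nonzero constant form $\sigma=\sum_{j<k}c_{jk}\der\theta_{j}\wedge\der\theta_{k}$ on the torus $(S^{1})^{m}\subset\R^{2m}$ is of the second kind.
Indeed, the complexification of this torus is $(\C^{*})^{m}$, with $\der\theta_{j}=\der z_{j}/iz_{j}$.
If $\sigma$ were of the second kind, Lemma \ref{lemma:trace} would make it exact outside the zero set of a Laurent polynomial $P\neq0$.
There are radii $r_{j}$ such that one monomial of $P$ dominates the sum of the others on $\{|z_{1}|=r_{1},\dots,|z_{m}|=r_{m}\}$.
This set misses the zeros of $P$, and integration over its coordinate $2$-tori shows that all $c_{jk}$ vanish.
Hence a constant symplectic form on $(S^{1})^{2n}$ is not induced by a Nash map to any $\CP^{N}$.
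\end{example}

\begin{remark}
(1) A periodic lattice Hamiltonian in the plane with finitely many bands and hopping of finite range is a Hermitian matrix of trigonometric polynomials on $(S^{1})^{2}$.
The eigenline of an everywhere simple eigenvalue defines a Nash map $g$ to a projective space, and its Berry curvature is $2\pi g^{*}\omega$ up to sign.
By Example \ref{example:torus}, this curvature is never a nonzero constant.
Without the condition of finite range, constant curvature does occur \cite{VAYB}.
\\
(2) Our dimension $3n$ exceeds the smooth bound $2n+1$ when $n>1$.
We do not know whether it can be lowered, or whether Theorem \ref{theorem:main} holds for immersions without an isotropic dual.
\end{remark}

\section{Lagrangian and Legendrian submanifolds}
\label{section:lagrangian}

\begin{proof}[Proof of Corollary \ref{corollary:lagrangian}]
We may work with one connected component at a time.
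Let $f:M\to W$ be an isotropic immersion and $J$ be the complex structure of $W$.
The bundle $J\der f(\T M)$ is isotropic, and $\omega$ pairs it nondegenerately with $\der f(\T M)$.
Its resulting identification with $\T^{*}M$ is an isotropic dual of $f$.
The first assertion is now the case $\sigma=0$ of Theorem \ref{theorem:main}.

By \cite{Nash}, a closed Lagrangian submanifold is the image of a smooth embedding $f$ of a compact Nash manifold $M$.
Let $g_{\nu}$ be the maps constructed in the proof of Theorem \ref{theorem:main}.
By Weinstein's theorem \cite{Weinstein}, we can identify a neighborhood of $f(M)$ with a neighborhood $U$ of the zero section of $\T^{*}M$ so that $\omega=\der\lambda_{M}$, where $\lambda_{M}$ is the Liouville form.
For large $\nu$, the Nash submanifold $g_{\nu}(M)$ is the graph of a closed $1$-form $\kappa_{\nu}$, and $\kappa_{\nu}\to0$.

For a homotopy $H$ in $U$, the form $I(H)$ differs from $H_{1}^{*}\lambda_{M}-H_{0}^{*}\lambda_{M}$ by an exact form.
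Apply this to $G^{\nu}$ and to $s_{\nu}\circ(t\varphi_{\nu})$, both of which lie in $U$ for large $\nu$.
Since $f^{*}\lambda_{M}=0$, we find that $g_{\nu}^{*}\lambda_{M}$ is cohomologous to $\alpha_{\nu}-\gamma_{\nu}$, which is exact by \eqref{equation:exact}.
Thus $\kappa_{\nu}=\der u_{\nu}$ with $u_{\nu}\to0$.
Pull $u_{\nu}$ back to $U$ and multiply it by a fixed cutoff function equal to one near the zero section.
Up to sign, this is a Hamiltonian whose time-one map takes $f(M)$ onto $g_{\nu}(M)$ and tends to the identity.
\end{proof}

In the contact setting there is no obstruction of the second kind.
Equip $\C^{N}\times\R$ with the contact form $\der\zeta+\lambda$, where $\lambda=\omega(y,\der y)/2$.

\begin{theorem}
\label{theorem:contact}
Let $\beta$ be a Nash $1$-form on a compact Nash manifold $M$, and let $(f,\zeta):M\to\C^{N}\times\R$ be a smooth map with $\der\zeta+f^{*}\lambda=\beta$.
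If $f$ admits an isotropic dual, then $(f,\zeta)$ can be approximated by Nash maps satisfying the same equation.
In particular, smooth Legendrian embeddings $M\to\C^{N}\times\R$ can be approximated by Nash Legendrian embeddings.
\end{theorem}

\begin{proof}
Take $(h_{\nu},B_{\nu})$ as in Section \ref{section:proof} and Nash functions $\zeta_{\nu}\to\zeta$.
Apply Lemma \ref{lemma:correction} to the Nash forms $\alpha_{\nu}=\beta-h_{\nu}^{*}\lambda-\der\zeta_{\nu}$, which tend to zero.
Put $w_{\nu}=B_{\nu}\varphi_{\nu}$ and $g_{\nu}=h_{\nu}+w_{\nu}$.
Expanding $g_{\nu}^{*}\lambda$ and using \eqref{equation:affine}, we get
\begin{align*}
g_{\nu}^{*}\lambda=h_{\nu}^{*}\lambda+\mu_{\nu}\circ\varphi_{\nu}+\frac{1}{2}\der\bigl(\omega(h_{\nu},w_{\nu})\bigr)=\beta-\der\Bigl(\zeta_{\nu}-\frac{1}{2}\omega(h_{\nu},w_{\nu})\Bigr).
\end{align*}
Hence the maps $(g_{\nu},\zeta_{\nu}-\omega(h_{\nu},w_{\nu})/2)$ are as required.
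For a Legendrian embedding, $\beta=0$ and $f$ is a Lagrangian immersion, so it has an isotropic dual.
\end{proof}

\begin{example}
\label{example:irrational}
Let $\sigma=\sum_{j<k}c_{jk}\der\theta_{j}\wedge\der\theta_{k}$ be a constant symplectic form on $(S^{1})^{4}$ whose six coefficients are linearly independent over $\Q$.
Then $((S^{1})^{4},\sigma)$ contains no Nash Lagrangian surface, even locally.

Suppose that $S$ is a connected one.
Its Zariski closure $Y\subset(\C^{*})^{4}$ is an irreducible complex surface, and $\sigma$ vanishes on the smooth locus of $Y$.
Some coordinate projection $(z_{a},z_{b}):Y\to(\C^{*})^{2}$ with $a<b$ is dominant.
Outside an algebraic curve in $(\C^{*})^{2}$, it is a finite covering by smooth points of $Y$.
As in Example \ref{example:torus}, choose a torus $\{|z_{a}|=r_{a},|z_{b}|=r_{b}\}$ missing this curve, and let $\Gamma\subset Y$ be its preimage with the induced orientation.
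The numbers $n_{jk}=(2\pi)^{-2}\int_{\Gamma}\der\theta_{j}\wedge\der\theta_{k}$ are integers, and $n_{ab}\neq0$.
But $\sum c_{jk}n_{jk}=(2\pi)^{-2}\int_{\Gamma}\sigma=0$, a contradiction.
\end{example}

\appendix

\section{Universal connections and regular embeddings}

Narasimhan and Ramanan \cite{NR} proved that every smooth unitary connection is induced by an embedding into a trivial bundle.
Their explicit construction becomes algebraic if exponentials are replaced by Cayley transforms and square roots by sums of squares.

Let $M\subset\R^{l}$ be a compact nonsingular real algebraic set (resp. a compact Nash manifold).
Let $E\subset M\times\C^{k}$ be the image of a regular (resp. Nash) field $P$ of Hermitian projections.
We call a unitary connection on $E$ \emph{regular} (resp. \emph{Nash}) if it has the form $\nabla=P\der+\Theta$, where $\Theta=P\Theta P$ is a skew-Hermitian matrix of regular (resp. Nash) $1$-forms.

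\begin{theorem}
\label{theorem:connection}
For every such connection, there is a matrix $u$ of complex-valued regular (resp. Nash) functions with $u^{*}u=1_{k}$ such that $\nabla\psi=Pu^{*}\der(u\psi)$ for all sections $\psi$ of $E$.
The first $k$ rows of $u$ can be taken to be $1_{k}/\sqrt{2}$.
\end{theorem}

\begin{proof}
Put $e_{j}=(1+ix_{j})/(1-ix_{j})$ and $\chi_{j}=2\der x_{j}/(1+x_{j}^{2})$ for $1\leq j\leq l$.
Then $|e_{j}|=1$ and $\bar e_{j}\der e_{j}=i\chi_{j}$.
Choose finitely many $v_{a}\in\C^{k}$ such that the matrices $v_{a}v_{a}^{*}$ span the Hermitian matrices.
After replacing $v_{a}$ by $S^{-1/2}v_{a}$, where $S=\sum v_{a}v_{a}^{*}$, their sum is $1_{k}$.
We can write
\begin{align*}
\Theta=i\sum_{j,a}t_{ja}\chi_{j}\,v_{a}v_{a}^{*}
\end{align*}
with real regular (resp. Nash) functions $t_{ja}$.
For a large integer $q$, all the functions $\rho^{\pm}_{ja}=1/(4l)\pm t_{ja}/(2q)$ are positive on $M$.

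We claim that $\rho^{\pm}_{ja}=|b^{\pm}_{ja}|^{2}$ for some real column vectors $b^{\pm}_{ja}$ of regular (resp. Nash) functions.
In the Nash case, take square roots.
In the regular case, clearing a squared denominator reduces the claim to a positive polynomial $\rho$.
The Positivstellensatz \cite[\S4.4]{BCR} gives $\rho s=1+s'$ on $M$ with sums of squares of polynomials $s$ and $s'$.
Then $\rho=\rho^{2}s(1+s')/(1+s')^{2}$ is a sum of squares of regular functions.

Let $u$ consist of the block $1_{k}/\sqrt{2}$ followed by all the blocks $e_{j}^{\pm q}\,b^{\pm}_{ja}v_{a}^{*}$.
Since $\rho^{+}_{ja}+\rho^{-}_{ja}=1/(2l)$, we have $u^{*}u=1_{k}$ and
\begin{align*}
u^{*}\der u=\sum_{j,a}\Bigl(\frac{1}{2}\der(\rho^{+}_{ja}+\rho^{-}_{ja})+iq(\rho^{+}_{ja}-\rho^{-}_{ja})\chi_{j}\Bigr)v_{a}v_{a}^{*}=\Theta.
\end{align*}
Therefore $Pu^{*}\der(u\psi)=P\der\psi+\Theta\psi$.
\end{proof}

\begin{corollary}
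\label{corollary:regular}
Let $\sigma$ be a closed regular $2$-form on a compact connected nonsingular real algebraic set $M$.
There is a regular embedding $g:M\to\CP^{N}$ with $g^{*}\omega=\sigma$ for some $N$ if and only if $\sigma$ is of the second kind and is cohomologous to $h^{*}\omega$ for some regular map $h$ from $M$ to a complex projective space.
\end{corollary}

\begin{proof}
Only sufficiency needs proof.
The Segre product with the null-homotopic embedding $x\mapsto[1:x]$ makes $h$ an embedding without changing $[h^{*}\omega]$.
By Remark \ref{remark:regular}, $\sigma-h^{*}\omega=\der\alpha$ for a regular $1$-form $\alpha$.
Apply Theorem \ref{theorem:connection} to the field of projections $P=h$ and to $\Theta=2\pi i\alpha P$, and put $g=uPu^{*}$.
This regular map is an embedding, because its composition with a linear projection is $h$.
If $z$ is a local unit lift of $h$, then $uz$ is a unit lift of $g$ and $(uz)^{*}\vartheta=z^{*}\vartheta+2\pi\alpha$.
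Hence $g^{*}\omega=h^{*}\omega+\der\alpha=\sigma$.
\end{proof}

\end{document}
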